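\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{pb}{Open Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\de}{\partial}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\title{Sharp thresholds and finiteness for half-harmonic maps from two intervals into the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider maps from the real line into the circle which are half-harmonic in $(-1,-a)\cup(a,1)$ and constant elsewhere. We prove that non-constant ones exist if and only if $a<a_1$, where $a_1\approx0.0477$ is given explicitly in terms of elliptic integrals, and that for every $a$ there are only finitely many. This answers two questions of Hyder and Martinazzi.

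All non-constant solutions are even and have local degrees $j$ and $-j$ for some $j\neq0$. We prove uniqueness for $j=1$. For $j\ge2$ we show that there is an existence threshold $a_j$, below which there are at least two solutions, and we find the sharp exponential rate at which $a_j$ tends to zero.
\end{abstract}

\section{Introduction}

Let $\dot H^{\frac12}(\R,\sph^1)$ be the set of measurable maps $u:\R\to\sph^1\subset\mathbb C$ for which
\[
E(u):=\frac1{2\pi}\int_\R\int_\R\frac{|u(x)-u(y)|^2}{|x-y|^2}\,dxdy=\int_{\R^2_+}|\nabla\tilde u|^2\,dxdy
\]
is finite, $\tilde u$ being the Poisson extension of $u$. Such a map is half-harmonic in an open set $\Omega\subset\R$ if it is critical for $E$ under the variations $ue^{it\phi}$, $\phi\in C_c^\infty(\Omega)$. By the regularity theorem of Da Lio and Rivi\`ere \cite{DLR} (see also \cite{MS}), $u$ is then smooth in $\Omega$, and $\de_y\tilde u(x,0)$ is parallel to $u(x)$ for $x\in\Omega$.

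On one interval, constant exterior data admit no non-trivial solution.

\begin{thmx}[Hyder--Martinazzi \cite{HM1}]\label{thmA}
A map $u\in\dot H^{\frac12}(\R,\sph^1)$ which is half-harmonic in $(-1,1)$ and constant on $\R\setminus(-1,1)$ is constant.
\end{thmx}

Two intervals behave differently. For $a\in(0,1)$ put $I_-=(-1,-a)$, $I_+=(a,1)$ and
\[
\mathcal S(a):=\{u\in\dot H^{\frac12}(\R,\sph^1):u\text{ is half-harmonic in }I_-\cup I_+,\ u=1\text{ elsewhere}\}.
\]

\begin{thmx}[Hyder--Martinazzi {\cite[Theorem 1.1]{HM2}}]\label{thmB}
Given $n\ge1$, the set $\mathcal S(a)$ contains at least $n$ non-constant maps as soon as $a\le a_0$, for a suitable $a_0=a_0(n)>0$.
\end{thmx}

These maps minimize $E$ with prescribed local degrees $\deg(u,I_\pm)$, and the value of $a_0$ produced by the proof is at most $\exp(-e^{2\pi n})$. Open Questions 1 and 2 of \cite{HM2} ask whether $a$ really has to be small, and whether $\mathcal S(a)$ is finite or infinite for fixed $a$. We answer both. Our results concern all elements of $\mathcal S(a)$, with no assumption of minimality or symmetry and no energy bound.

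\subsection{Existence, non-existence and finiteness results}

We first describe the shape of the solutions. They turn out to be continuous, so that $\deg(u,I_\pm)$ is simply the winding number of $u$ on $\overline{I_\pm}$.

\begin{thm}\label{shape}
Every non-constant $u\in\mathcal S(a)$ is continuous and even, and its phase is strictly monotone on $I_-$ and on $I_+$. In particular $\deg(u,I_-)=-\deg(u,I_+)\ne0$.
\end{thm}

Let $N_j(a)$ be the number of $u\in\mathcal S(a)$ with $\deg(u,I_-)=j$. Then $N_0(a)=1$, and $N_{-j}(a)=N_j(a)$ by complex conjugation. We denote by $\KK(k)$ and $\EE(k)$ the complete elliptic integrals of the first and second kind with modulus $k$. Since $\EE/\KK$ decreases strictly from $1$ to $0$, there is a unique $k_*\in(0,1)$ with
\[
\KK(k_*)=2\EE(k_*),\qquad k_*\approx0.9089 .
\]

\begin{thm}\label{main}
There is a strictly decreasing sequence $a_j\to0$, starting with
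\[
a_1=\frac{1-k_*}{1+k_*}\approx0.0477,
\]
such that:
\begin{itemize}
\item[(i)] $N_1(a)=1$ if $a<a_1$, and $N_1(a)=0$ if $a\ge a_1$;
\item[(ii)] for $j\ge2$ the number $N_j(a)$ is always finite; it is $0$ if $a>a_j$, at least $1$ if $a=a_j$, and at least $2$ if $a<a_j$.
\end{itemize}
Consequently $\mathcal S(a)$ is finite for every $a\in(0,1)$, and it contains a non-constant map if and only if $a<a_1$.
\end{thm}

Thus for $a<a_n$ there are at least $4n-2$ non-constant solutions, and for $a_2<a<a_1$ there are exactly two. The next theorem replaces the doubly exponential smallness condition of \cite{HM2} with the sharp one.

\begin{thm}\label{asym}
Let $\kappa\approx1.1997$ be the positive root of $\kappa\tanh\kappa=1$. Then
\[
\log\frac1{a_j}=\frac{\pi^2}{\kappa}\,j+O(\sqrt j)\qquad\text{as }j\to\infty.
\]
In particular, the largest local degree occurring in $\mathcal S(a)$ is asymptotic to $\kappa\pi^{-2}\log(1/a)$ as $a\to0$.
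\end{thm}

By M\"obius invariance these theorems cover any two bounded intervals with disjoint closures. We do not determine the exact multiplicity in higher degree.

\begin{pb}
For $j\ge2$, is $N_j(a_j)=1$, and is $N_j(a)=2$ for all $a<a_j$?
\end{pb}

\subsection{Method and related results}

As in the proof of Theorem \ref{thmA}, we start from the Hopf differential. The half-plane with the four marked points $\pm a,\pm1$ is conformally a rectangle, on which the Hopf differential is constant. Hence $\tilde u$ lifts to a minimal surface, bounded by two coaxial circles and a vertical segment. We owe this step to Hauswirth and Rodiac \cite{HR}, who used it for the free boundary problem on an annulus and excluded unequal positive degrees there. On an annulus, multiply covered catenoids give solutions of arbitrarily large degree, in contrast with Theorem \ref{main}. Area-minimizing ``catenoids containing a segment'' appear in \cite{BES} in another context.

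The support function of our surface solves an obstacle problem. We use this twice. It gives evenness, a conclusion in the spirit of Schoen's reflection theorem \cite{Sch}. It also gives uniqueness in degree one, through a reverse Cauchy--Schwarz inequality like the one behind Minkowski's inequality for mixed volumes (see \cite{Schn}).

Evenness reduces the problem to a scalar equation of Gelfand type with prescribed mass $2\pi j$. We parametrise its solutions by their maximum, adapting to a nonlinear Neumann condition the nodal domain arguments of Holzmann--Kielh\"ofer \cite{HK} and Damascelli--Grossi--Pacella \cite{DGP}. Its blow-up analysis follows Brezis--Merle \cite{BM}; a related equation on an interval is studied in \cite{DHMS}. The threshold $a_1$ is analogous to the one found by Chang, Chen and Lin \cite{CCL} for the mean field equation with critical mass on rectangles. Apart from interior regularity, we use only classical facts about harmonic and elliptic functions; for the latter see \cite{WW}.

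\section{Reduction to a scalar problem}

\subsection{The Hopf differential on a rectangle}

Write $\KK'(k)=\KK(\sqrt{1-k^2})$ and $L=L(a):=\KK'(a)/(2\KK(a))$. This is a decreasing bijection from $(0,1)$ onto $(0,\infty)$, and
\begin{equation}\label{La}
L(a)=\frac1\pi\log\frac4a+o(1)\quad\text{as }a\to0,\qquad L\Big(\frac{1-k}{1+k}\Big)=\frac{\KK(k)}{\KK'(k)},
\end{equation}
the second formula being Landen's transformation. The function $\Psi(z)=a\sn(i\KK(a)(L-z),a)$ maps the rectangle
\[
Q:=(-L,L)\times(-1,1)
\]
conformally onto the upper half-plane. It sends the bottom side increasingly onto $I_-$ and the top side decreasingly onto $I_+$, and $\Psi(\bar z)=-\overline{\Psi(z)}$.

For $u\in\mathcal S(a)$ set $U:=\tilde u\circ\Psi$. Then $U$ is harmonic, has finite energy, satisfies $|U|\le1$, and is smooth on $\bar Q$ away from the corners. On the vertical sides $U=1$. On the horizontal sides $|U|=1$ and $U_y$ is parallel to $U$. Below, sides do not include their endpoints, and a dot denotes the Euclidean scalar product.

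\begin{lem}\label{hopf}
Let $u\in\mathcal S(a)$ be non-constant. After replacing $u$ by $\bar u$ if necessary, there are $\lambda>0$, an integer $j\ge1$ and a holomorphic function $w=\alpha-i\vt$, continuous on $\bar Q$, such that
\begin{equation}\label{weier}
U_x=i\lambda\cosh\alpha\,e^{i\vt},\qquad U_y=\lambda\sinh\alpha\,e^{i\vt},
\end{equation}
and the following hold.
\begin{itemize}
\item[(i)] On the vertical sides $\alpha=0$. On the left one $0<\vt<\pi$, and on the right one $2\pi j-\pi<\vt<2\pi j$.
\item[(ii)] On both horizontal sides $y\alpha>0$, $U=e^{i\vt}$, $\alpha_y=\lambda\cosh\alpha$, and $\vt$ increases from $0$ to $2\pi j$. The traces $\alpha(\cdot,\pm1)$ lie in $H^1_0(-L,L)$.
\item[(iii)] $\vt_x=\alpha_y>0$ in $Q$.
\end{itemize}
\end{lem}

\begin{proof}
The function $H=4U_z\overline{U_{\bar z}}=|U_x|^2-|U_y|^2-2iU_x\cdot U_y$ is holomorphic, integrable, and real on the four sides. By reflection it extends to a doubly periodic function with at most simple poles at the corners. It is even about each corner, so it has no poles and is constant. On the vertical sides $U_y=0$, and Hopf's lemma for $\operatorname{Re}U\le1$ gives
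\begin{equation}\label{sides}
\operatorname{Re}U_x<0\ \text{ for }x=-L,\qquad\operatorname{Re}U_x>0\ \text{ for }x=L.
\end{equation}
Hence $H=\lambda^2$ with $\lambda>0$. We can therefore write $U_z=\frac{i\lambda}2e^{-w}$, and then $U_{\bar z}=\frac{i\lambda}2e^{\bar w}$. This is \eqref{weier}, and $\alpha=0$ on the vertical sides.

On the horizontal sides Hopf's lemma gives $U\cdot\de_\nu U>0$. So $\alpha$ has a constant sign $\varepsilon=\pm1$ on the side $y=\pm1$ under consideration, and there
\[
U=\varepsilon y\,e^{i\vt},\qquad\alpha_y=\vt_x=\varepsilon y\,\lambda\cosh\alpha,
\]
where the second identity follows by differentiating the first and comparing with \eqref{weier}. By Lemma \ref{corner}, $U$ and $w$ are continuous on $\bar Q$ and the traces of $\alpha$ lie in $H^1_0$.

Conjugating $u$ changes the sign of $\alpha$, so we may assume $\alpha>0$ on the top side. There $\vt$ increases from $0$ (after normalisation) to $2\pi j$ for some $j\ge1$. Since $\operatorname{Re}U_x=-\lambda\sin\vt$ on the vertical sides, \eqref{sides} gives (i).

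Suppose that $\alpha>0$ on the bottom side. Then $e^{i\vt}=-1$ at the lower corners, so (i) forces $\vt(-L,-1)=\pi\le2\pi j-\pi=\vt(L,-1)$. But $\vt$ would be strictly decreasing along that side. Hence $\alpha<0$ there, and (i) gives $\vt(-L,-1)=0$ and $\vt(L,-1)=2\pi j$. This proves (ii). Finally, $\alpha_y$ is bounded by Lemma \ref{corner} and has non-negative boundary values, which gives (iii).
\end{proof}

\subsection{The support function and evenness}\label{support}

We keep the notation of Lemma \ref{hopf}. For $t\in[0,2\pi j]$ and $|y|\le1$, let $\xi(t,y)\in[-L,L]$ be the point where $|\vt(\cdot,y)-t|$ is smallest. Since $\vt$ is strictly increasing in $x$, the function $\xi$ is well defined and continuous. On the set $\mathcal O=\{|\xi|<L\}$ it is smooth and $\vt(\xi,y)=t$. Define
\[
h(t,y):=U(\xi,y)\cdot e^{it},\qquad\beta(t,y):=\alpha(\xi,y).
\]
In $\mathcal O$ we have $U_x\cdot e^{it}=0$, whence
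\begin{equation}\label{dh}
h_t=U(\xi,y)\cdot ie^{it},\qquad h_y=\lambda\sinh\beta .
\end{equation}
Outside $\mathcal O$ we have $U(\xi,y)=1$, $h=\cos t$ and $\beta=0$. As the right-hand sides in \eqref{dh} are continuous, $h$ is $C^1$ and \eqref{dh} holds everywhere. In $\mathcal O$ one computes $\beta_y=|\nabla\alpha|^2/\alpha_y>0$. Thus $\beta(t,\cdot)$ is non-decreasing, and strictly increasing where it is non-zero; in particular $h(t,\cdot)$ is convex. Also $h=1$ on the boundary of $[0,2\pi j]\times[-1,1]$, by Lemma \ref{hopf}.

On the half-strip $\Sigma:=(0,\infty)\times(0,2\pi j)$, with coordinates $(b,t)$, define
\[
v_\pm(b,t):=\sech b\,\max_{|y|\le1}\big\{1-h(t,y)-\lambda(1\mp y)\sinh b\big\},
\]
and introduce
\[
\JJ:=\de_b^2+\de_t^2+2\sech^2b,\qquad B(\phi,\psi):=\int_\Sigma\big(2\sech^2b\,\phi\psi-\nabla\phi\cdot\nabla\psi\big).
\]
Note that $\JJ(\tanh b)=\JJ(e^{it}\sech b)=0$ and $\JJ(\sech b)=\sech b$.

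\begin{lem}\label{obstacle}
The functions $v_\pm$ are non-negative, Lipschitz, $C^1$ in $\Sigma$, and have bounded support. They vanish for $t=0$ and $t=2\pi j$, and in the sense of distributions
\begin{equation}\label{obs}
\JJ v_\pm=\chi_{\{v_\pm>0\}}\sech b\quad\text{in }\Sigma.
\end{equation}
\end{lem}

\begin{proof}
For $(b,t)\in\Sigma$ the maximum is attained at a unique point $y$. If $b\ge|\beta(t,\pm1)|$, then $y=\pm1$ and $v_\pm=0$. Otherwise $y$ solves $\beta(t,y)=\pm b$ and $v_\pm>0$. Since $h\in C^1$, this gives all the assertions except \eqref{obs}, and shows that the free boundary is a smooth graph.

In $\{v_\pm>0\}$ we have $(\pm b,t)=(\alpha,\vt)$ at the point $(\xi,y)\in Q$. As $w'\ne0$, we may use $(\alpha,\vt)$ as local conformal coordinates. Put
\[
X=(U,\lambda y),\qquad\mathbf n=(e^{i\vt}\sech\alpha,-\tanh\alpha),
\]
so that $v_\pm=\sech b-\lambda\tanh b-X\cdot\mathbf n$. The map $X$ is harmonic, and $\mathbf n\cdot dX=0$ by \eqref{weier}. Taking the divergence of the last identity gives $\nabla X\cdot\nabla\mathbf n=0$, hence $\JJ(X\cdot\mathbf n)=X\cdot\JJ\mathbf n=0$. So \eqref{obs} holds away from the free boundary, and it holds across it because $v_\pm\in C^1(\Sigma)$.
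\end{proof}

\noindent\emph{Proof of Theorem \ref{shape}.}
In view of Lemma \ref{hopf}, only evenness is left. The difference $d=v_+-v_-$ vanishes on $\de\Sigma$, and $d\,\JJ d\ge0$ by \eqref{obs}. Hence $B(d,d)\ge0$. On the other hand, $\tanh b$ is a positive solution of $\phi''+2\sech^2b\,\phi=0$ on $(0,\infty)$, so that
\[
\int_0^\infty\big(\phi'^2-2\sech^2b\,\phi^2\big)\,db\ge0\qquad\text{for }\phi\in H^1_0(0,\infty).
\]
Therefore $B(d,d)\le-\int_\Sigma d_t^2$, and $d=0$.

This says that the Legendre transform of the convex function $h(t,\cdot)$ is even. Then $h(t,\cdot)$ is even, and $\beta(t,0)=0$ for all $t$ by \eqref{dh}. Thus $\alpha(\cdot,0)=0$. By Schwarz reflection $\alpha$ is odd and $\vt$ is even in $y$. By \eqref{weier}, $U$ is even in $y$, which means that $u$ is even.\hfill$\square$

\subsection{The scalar problem}

Let $R:=(-L,L)\times(0,1)$, and let $\de_DR$ be the union of its bottom and vertical sides. We consider pairs $(\alpha,\lambda)$ with $\lambda>0$, $\alpha\in C^0(\bar R)$ and $A:=\alpha(\cdot,1)\in H^1_0(-L,L)$ that solve
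\begin{equation}\label{P}
\Delta\alpha=0\ \text{ in }R,\qquad\alpha=0\ \text{ on }\de_DR,\qquad\alpha_y=\lambda\cosh\alpha\ \text{ for }y=1.
\end{equation}
Solutions are smooth away from the two upper corners. We write
\[
f:=\lambda\cosh A,\qquad\mu:=\lambda\sinh A,\qquad s:=\max A,\qquad m:=\int_{-L}^Lf\,dx,
\]
and call $m$ the mass.

\begin{prop}\label{bij}
For $j\ge1$, the maps $u\in\mathcal S(a)$ with $\deg(u,I_-)=j$ correspond bijectively to the solutions of \eqref{P} with $L=L(a)$ and $m=2\pi j$.
\end{prop}

\begin{proof}
We have just associated a solution of \eqref{P} with mass $2\pi j$ to each such $u$. Conversely, take a solution with this mass and extend $\alpha$ oddly in $y$. Let $w=\alpha-i\vt$ be holomorphic with $\vt(-L,1)=0$; then $\vt$ is even in $y$. Since $w$ is holomorphic, \eqref{weier} has a unique solution with $U(-L,1)=1$, and it is harmonic, Lipschitz and even in $y$. On the top side $U_x=(e^{i\vt})_x$, so $U=e^{i\vt}$ and $U_y$ is parallel to $U$. Moreover $\vt(L,1)=m=2\pi j$, and $U_y=0$ on the vertical sides, so $U=1$ on both of them. Hence the trace of $U\circ\Psi^{-1}$ belongs to $\mathcal S(a)$ and has degree $j$ on $I_-$. The two constructions are inverse to each other.
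\end{proof}

\section{The solutions of the scalar problem}

\subsection{Monotonicity and a priori bounds}

Put $\gamma(t):=t\coth t$. Problem \eqref{P} reads $\Lambda_LA=f$, where the isomorphism $\Lambda_L:H^1_0(-L,L)\to L^2(-L,L)$ multiplies $\sin\frac{n\pi(x+L)}{2L}$ by $\gamma(\frac{n\pi}{2L})$. Equivalently,
\[
\alpha(z)=\int_{-L}^LG(z,x')f(x')\,dx',
\]
where $G(\cdot,x')$ is twice the Dirichlet Green function of $\hat R:=(-L,L)\times(0,2)$ with pole at $x'+i$. In particular $0<G\le\frac1\pi\log(C/|z-x'-i|)$, and $G$ differs from this upper bound by a bounded function when $z$ is close to $i$ and $x'$ is close to $0$.

After odd reflection of $\alpha$ in $y$, the Fourier expansion shows that $\alpha_y$ is the bounded harmonic function in $Q$ equal to $f$ on the horizontal sides and to $0$ on the vertical ones. Hence $0<\alpha_y\le\max f$ for $|x|<L$, and $\alpha>0$ in $R$. These boundary values are H\"older continuous except for a jump of size $\lambda$ at each corner. Thus the conjugate function satisfies
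\begin{equation}\label{log}
\alpha_x=\frac{2\lambda}\pi\log|z-(L+i)|+O(1)\qquad\text{near }L+i,
\end{equation}
and similarly near $-L+i$.

We will also use that, by H\"older's inequality and the trace embedding into $L^4$,
\begin{equation}\label{small}
\int_{-L}^L\psi(x,1)^2\,dx\le C_L\,\big|\{\psi(\cdot,1)\ne0\}\big|^{\frac12}\int_R|\nabla\psi|^2
\end{equation}
for all $\psi\in H^1(R)$ vanishing on $\de_DR$.

Set $R^+:=(0,L)\times(0,1)$ and $T:=(0,L)\times\{1\}$. Set also
\[
\lambda_*:=\max_{t>0}\frac t{\cosh t}=\frac\kappa{\cosh\kappa}.
\]

\begin{lem}\label{basic}
Every solution of \eqref{P} has the following properties.
\begin{itemize}
\item[(i)] $\alpha$ is even in $x$, and $\alpha_x<0$ in $R^+\cup T$ and on the right side. In particular $s=A(0)$.
\item[(ii)] $\int_{R^+}|\nabla\psi|^2\ge\int_T\mu\psi^2$ for all $\psi\in H^1(R^+)$ vanishing on $\de R^+\setminus T$.
\item[(iii)] $s/\cosh s\le\lambda\le\gamma(\frac\pi{2L})\min\{s,\lambda_*\}$.
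\item[(iv)] With $\varrho=1$ on the bottom side and $\varrho=L$ on the vertical sides,
\begin{equation}\label{poho}
\int_{-L}^L\mu\,dx=\frac12\int_{\de_DR}\varrho\,(\de_\nu\alpha)^2,\qquad\text{and}\qquad m\le4\Big(L+\frac1L\Big).
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
(i) We use moving planes as in \cite{BN}. For $0<t<L$ let $\omega_t(x,y)=\alpha(2t-x,y)-\alpha(x,y)$ on $(t,L)\times(0,1)$. This function is harmonic, non-negative on three sides and positive on the right one. On the top side $\de_y\omega_t=c_t\omega_t$, with $c_t$ bounded uniformly in $t$. Testing with $\omega_t^-$ and using \eqref{small}, we get $\omega_t\ge0$ whenever $\{\omega_t(\cdot,1)<0\}$ has small measure. This is the case for $t$ close to $L$. If $\omega_{t_0}\ge0$ with $t_0>0$, Hopf's lemma gives $\omega_{t_0}>0$ on the top side, so it is also the case for $t$ close to $t_0$. Hence $\omega_t\ge0$ for all $t\in(0,L)$. Repeating the argument from the left, we find that $\alpha$ is even and $\alpha_x\le0$ for $x>0$. The strict inequalities follow from the strong maximum principle and Hopf's lemma, since $\de_y\alpha_x=\mu\alpha_x$ on $T$.

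(ii) For $\psi\in C_c^\infty(R^+\cup T)$, integration by parts shows that the difference of the two sides is $\int_{R^+}\alpha_x^2|\nabla(\psi/\alpha_x)|^2$. The general case follows by density.

(iii) We have $s=\int_0^1\alpha_y(0,y)\,dy\le\lambda\cosh s$. For the upper bound, use
\begin{equation}\label{test}
\int_{-L}^Lf\cos\frac{\pi x}{2L}\,dx=\gamma\Big(\frac\pi{2L}\Big)\int_{-L}^LA\cos\frac{\pi x}{2L}\,dx
\end{equation}
together with $A\le\min\{s,\lambda_*\}\cosh A$.

(iv) The first formula is the Pohozaev identity for the vector field $(x,y-1)$. The corners do not contribute because of \eqref{log}, and on the top side one uses $-\int xA'f=-\int x\mu'=\int\mu$. Since $m=\int_{\de_DR}|\de_\nu\alpha|$ and $\mu\le f$, the Cauchy--Schwarz inequality gives $m^2\le2m\int_{\de_DR}\varrho^{-1}=4m(L+1/L)$.
\end{proof}

\subsection{Parametrisation by the maximum}

To let $L$ vary, set $\hat A(x)=A(Lx)$ and $\hat\alpha(x,y)=\alpha(Lx,y)$ for $|x|\le1$, and regard $\Lambda_L$ as acting on $(-1,1)$. Then
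\[
\mathcal F(\hat A,\lambda,L):=\Lambda_L\hat A-\lambda\cosh\hat A
\]
is real-analytic from $H^1_{0,\rm even}(-1,1)\times\R\times(0,\infty)$ to $L^2_{\rm even}(-1,1)$. By Lemma \ref{basic}, its zeros with $\lambda>0$ are exactly the solutions of \eqref{P}.

\begin{lem}\label{nodal}
At a solution of \eqref{P}, let $(\dot A,\dot\lambda,\dot L)\ne0$ belong to the kernel of $D\mathcal F$ and satisfy $\dot A(0)=0$. Then $\dot L\ne0$, and the corresponding derivative $\dot m$ of the mass satisfies $\dot m\dot L>0$.
\end{lem}

\begin{proof}
Let $\varphi(x,y)$ be the derivative of $\hat\alpha$ in the given direction, evaluated at $(x/L,y)$. By the Fourier expansion, $\varphi\in H^1(R)\cap C^0(\bar R)$ and $\varphi=0$ on $\de_DR$. The function $\varphi-(\dot L/L)x\alpha_x$ is harmonic, and $\varphi_y=\mu\varphi+\dot\lambda\cosh A$ on the top side. Define
\[
q:=\frac{\dot\lambda}\lambda,\qquad p:=q+\frac{\dot L}L,\qquad\zeta:=\varphi-p\,x\alpha_x-q\,(y-1)\alpha_y.
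\]
Then $\zeta$ is harmonic, even in $x$, smooth away from the upper corners, and
\begin{equation}\label{zeta}
\zeta_y=\mu\zeta\ \text{ for }y=1,\qquad\zeta=q\alpha_y\ \text{ for }y=0,\qquad\zeta=-pL\alpha_x\ \text{ for }x=L.
\end{equation}
If $\zeta\equiv0$, then $p=q=0$ and $\varphi=0$, which is excluded. At $O:=(0,1)$ we have $\zeta=\dot A(0)=0$ and hence $\zeta_y=0$. By Hopf's lemma, $\zeta$ changes sign in every neighbourhood of $O$.

Let $Y:=\{0\}\times(0,1)$ and $\Gamma:=([0,L]\times\{0\})\cup(\{L\}\times[0,1))$. A \emph{nodal domain} is a component of $\{\zeta\ne0\}$ in $\overline{R^+}\setminus\{(L,1)\}$. We call it \emph{inner} if it does not meet $\Gamma$.

\smallskip\noindent\emph{Step 1. Each inner domain meets both $T$ and $Y$, and there are finitely many of them.}
Let $D$ be inner and $\psi=\zeta\chi_D$. If $p\ne0$, then $p\zeta\to+\infty$ at $(L,1)$ by \eqref{log}, so $D$ stays away from this corner. If $p=0$, then $\zeta\in H^1\cap C^0(\overline{R^+})$ and $\zeta(L,1)=0$, because $\alpha_y$ and $(y-1)\nabla\alpha_y$ are bounded. In both cases $\psi\in H^1(R^+)$ vanishes on $\Gamma$, and testing the equation of $\zeta$ with $\psi$ gives
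\[
\int_{R^+}|\nabla\psi|^2=\int_T\mu\psi^2.
\]
By \eqref{small}, the length of $D\cap T$ is bounded below by a positive constant independent of $D$. So $D$ meets $T$, and inner domains are finite in number.

If $D$ did not meet $Y$, then $\psi$ would give equality in Lemma \ref{basic}(ii), and so it would be harmonic in $R^+$. Then $\psi=\zeta$, hence $\zeta=\zeta_x=0$ on $Y$ and $\zeta\equiv0$, a contradiction.

\smallskip\noindent\emph{Step 2. No nodal domain meets both $T$ and $Y$.}
Otherwise such a domain $D_0$ contains a simple arc crossing $R^+$ from $Y$ to $T$. This arc separates $O$ from $\Gamma$. Since $\zeta$ changes sign near $O$, the part containing $O$ includes a nodal domain $D_1$ of sign opposite to that of $D_0$. The domain $D_1$ is inner, so by Step 1 it also contains an arc from $Y$ to $T$. Iterating, we obtain nested regions and infinitely many distinct inner domains, which contradicts Step 1.

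\smallskip\noindent\emph{Step 3. Conclusion.}
By Steps 1 and 2, every nodal domain meets $\Gamma$, so $\zeta$ takes both signs on $\Gamma$. By \eqref{zeta}, $\zeta$ has the sign of $q$ on the bottom side and the sign of $p$ on the right side. Hence $pq<0$, and $\dot L=L(p-q)$ is non-zero and has the sign of $p$.

There is only one nodal domain with the sign of $q$. It contains $(0,0)$, so it meets $Y$, and by Step 2 it misses $T$. Thus $p\zeta\ge0$ on $T$. Finally, $\varphi=\zeta+pxA'$ on the top side, and $\int\mu xA'=\int xf'=2L\lambda-m$. Therefore
\[
\dot m=pm+\int_{-L}^L\mu\varphi\,dx=2pL\lambda+\int_{-L}^L\mu\zeta\,dx,
\]
which has the sign of $p$.
\end{proof}

\begin{prop}\label{surface}
For every $(s,L)\in(0,\infty)^2$, problem \eqref{P} has exactly one solution with $\max A=s$. Its mass $m(s,L)$ is real-analytic, $\de_Lm>0$, and
\begin{equation}\label{mbounds}
\frac{2Ls}{\cosh s}\le m(s,L)\le\pi s\cosh s\,\coth\frac\pi{2L}.
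\end{equation}
\end{prop}

\begin{proof}
The differential of $(\hat A,\lambda,L)\mapsto(\mathcal F,\hat A(0),L)$ is Fredholm of index zero. At solutions it is injective by Lemma \ref{nodal}. So the solutions form an analytic surface, on which $(s,L)$ is a local analytic diffeomorphism into $(0,\infty)^2$.

This map is proper. Indeed, if $(s,L)$ stays in a compact set, then by Lemma \ref{basic}(iii) $\lambda$ stays in a compact subset of $(0,\infty)$ and $\hat A$ is bounded in $H^1_0$. Thus $\hat A$ ranges in a precompact subset of $C^0$, hence of $H^1_0$ by the equation. The map is therefore a covering.

To count its sheets, fix $L$ and let $s\to0$. Then $\lambda\to0$ and $\hat A\to0$ in $H^1_0$. Near $(0,0)$ the zeros of $\mathcal F(\cdot,\cdot,L)$ form a single curve $\hat A=\lambda\Lambda_L^{-1}1+O(\lambda^2)$, along which $\hat A(0)$ is strictly increasing. So there is exactly one sheet.

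Lemma \ref{nodal} gives $\de_Lm>0$. The bounds \eqref{mbounds} follow from $2L\lambda\le m\le2L\lambda\cosh s$ and Lemma \ref{basic}(iii).
\end{proof}

\subsection{Blow-up}

\begin{lem}\label{blow}
Let $s_n\to\infty$ and $L_n\to L\in(0,\infty)$. Then $m(s_n,L_n)\to2\pi$, and the corresponding solutions $\alpha_n$ converge to $2\pi G(\cdot,0)$ in $C^1$ near the closed bottom side.
\end{lem}

Here we extend $\alpha_n$ by odd reflection across the vertical sides, so that the statement makes sense.

\begin{proof}
By Lemma \ref{basic}, $m_n$ and $\lambda_n$ are bounded and $f_n(x)\le m_n/(2|x|)$. Along a subsequence, $f_n\rightharpoonup m_0\delta_0+f_\infty$ as measures, with $0\le f_\infty\in L^1$.

If $m_0<\pi$, Jensen's inequality and the logarithmic bound on $G$ show, as in \cite{BM}, that $e^{A_n}$ is bounded in $L^r$ for some $r>1$. Then so is $f_n$, and $A_n$ is uniformly bounded, which is false. Hence $m_0\ge\pi$, and $\liminf A_n(x)\ge\log(1/|x|)-C$ for small $x\ne0$. By Fatou's lemma $m_n/\lambda_n\to\infty$, so $\lambda_n\to0$.

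Since $A_n$ is bounded away from $x=0$, we get $f_n\to0$ uniformly away from $x=0$. Thus $f_\infty=0$, $m_n\to m_0$, and $\alpha_n\to m_0G(\cdot,0)$ in $C^1$ near the bottom side.

We now pass to the limit in \eqref{poho}. The left side tends to $m_0$, because $0\le f_n-\mu_n\le\lambda_n$. On the right side, split $f_n$ into its parts on $|x|<L/2$ and on $|x|\ge L/2$. The potential of the first converges in $C^1$ up to $\de_DR$. The normal derivative of the potential of the second is at most $o(1)$ times that of the potential of the constant $1$, which grows only logarithmically at the corners. Hence
\[
m_0=\frac{m_0^2}2\int_{\de_DR}\varrho\,(\de_\nu G(\cdot,0))^2=\frac{m_0^2}{2\pi}.
\]
The last equality is the Pohozaev identity for $G(\cdot,0)=-\frac1\pi\log|z-i|+O(1)$ on $R$ minus a small half-disk centred at $i$. So $m_0=2\pi$, independently of the subsequence.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{asym}}

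\subsection{Uniqueness in degree one}

\begin{prop}\label{unique}
For each $L$, problem \eqref{P} has at most one solution with $m=2\pi$. It has none if $L<\pi/3$.
\end{prop}

\begin{proof}
We use the notation of Section \ref{support} with $j=1$, and write $v=v_+=v_-$.

\smallskip\noindent\emph{Step 1. The signature of $B$.}
Let $\mathcal V$ be the space of $\phi\in H^1(\Sigma)$ that vanish for $t=0,2\pi$ and satisfy $\phi(b,2\pi-t)=\phi(b,t)$. Expanding $\phi=\sum_{n\text{ odd}}\phi_n(b)\sin\frac{nt}2$, we get
\begin{equation}\label{modes}
B(\phi,\phi)=-\pi\sum_{n\text{ odd}}\int_0^\infty\Big(\phi_n'^2-2\sech^2b\,\phi_n^2+\frac{n^2}4\phi_n^2\Big)\,db.
\end{equation}
The operator $-\de_b^2-2\sech^2b$ on $(0,\infty)$ with Neumann condition has spectrum $\{-1\}\cup[0,\infty)$, the eigenfunction being $\sech b$. So the function $\eta:=\sech b\,\sin\frac t2$ has $B(\eta,\eta)>0$, and $B$ is negative definite on its $B$-orthogonal complement. Thus $B$ is Lorentzian on $\mathcal V$, and the reverse Cauchy--Schwarz inequality holds: if $B(\phi,\phi)$, $B(\psi,\psi)$, $B(\phi,\eta)$ and $B(\psi,\eta)$ are all positive, then
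\begin{equation}\label{rcs}
B(\phi,\psi)\ge\sqrt{B(\phi,\phi)B(\psi,\psi)},
\end{equation}
with equality only if $\phi$ and $\psi$ are proportional.

\smallskip\noindent\emph{Step 2. An element of $\mathcal V$ associated with a solution.}
Given a solution with $m=2\pi$, put
\[
r:=\frac1\lambda,\qquad\psi_0:=(1-\cos t)\sech b,\qquad\tau:=r(\psi_0-v).
\]
Since $\alpha$ is even in $x$, we have $U(-x,y)=\overline{U(x,y)}$ and $\vt(-x,y)=2\pi-\vt(x,y)$, so $\tau\in\mathcal V$. By Lemma \ref{obstacle},
\[
\tau\le r\psi_0,\qquad\sigma:=\JJ\tau=r\chi_{\{v=0\}}\sech b\ge0,\qquad\tau=r\psi_0\ \text{ where }\sigma>0.
\]
The trace of $\tau$ on $\{b=0\}$ is $g(t)=r(h(t,0)-\cos t)$. By \eqref{weier} and \eqref{dh} it satisfies
\[
g''+g=\xi_t(\cdot,0)\ge0,\qquad g=g'=0\ \text{ at }t=0\text{ and }t=2\pi.
\]
Duhamel's formula, applied from each endpoint up to $t=\pi$, gives $g\ge0$. Integrating the equation gives $\int_0^{2\pi}g\,dt=2L$.

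Differentiating the maximum that defines $v_+$, we find $\tau_b(0^+,t)=1-y^*(t)$, where $y^*(t):=\max\{y:\beta(t,y)=0\}\in[0,1]$. If $g(t)>0$, then $(t,0)\in\mathcal O$, so $\beta_y(t,0)>0$ and $y^*(t)=0$. Integration by parts yields
\begin{equation}\label{Btau}
B(\tau,\phi)=\int_\Sigma\sigma\phi+\int_0^{2\pi}(1-y^*(t))\,\phi(0,t)\,dt\qquad\text{for }\phi\in\mathcal V.
\end{equation}
In particular $B(\tau,\eta)>0$ and
\[
B(\tau,\tau)=rM+2L,\qquad\text{where }M:=\int_\Sigma\sigma\psi_0>0.
\]

\smallskip\noindent\emph{Step 3. Uniqueness.}
Take two solutions with the same $L$, labelled so that $r_1\le r_2$, and write $B_{il}=B(\tau_i,\tau_l)$. Use \eqref{Btau} for one solution with $\phi$ equal to the function $\tau$ of the other. By Step 2 and \eqref{rcs},
\begin{equation}\label{chain}
\sqrt{(r_1M_1+2L)(r_2M_2+2L)}\le B_{12}\le\min\{r_1M_2+2L,\ r_2M_1+2L\}.
\end{equation}
Multiplying the two upper bounds and expanding gives $(r_2-r_1)(M_2-M_1)\le0$. If $r_1<r_2$, then $M_2\le M_1$. In that case $r_1M_2+2L$ is at most $B_{11}$ and strictly less than $B_{22}$, which contradicts \eqref{chain}.

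Hence $r_1=r_2$. Now \eqref{chain} gives $B_{12}\le\min\{B_{11},B_{22}\}$, so equality holds in \eqref{rcs}, and $\tau_1,\tau_2$ are proportional. Their traces have the same integral, so $\tau_1=\tau_2$ and $v_1=v_2$. Since $s$ is the supremum of $b$ on $\{v>0\}$, the two solutions have the same maximum. They coincide by Proposition \ref{surface}.

\smallskip\noindent\emph{Step 4. The lower bound on $L$.}
In \eqref{modes} the modes $n\ge3$ contribute non-positively. For $n=1$, the function $P=e^{-b/2}(\frac12+\tanh b)$ is a positive solution of $P''+2\sech^2b\,P=\frac14P$, with $P'(0)/P(0)=\frac32$. Writing $\phi_1=P\cdot(\phi_1/P)$ and integrating by parts, we get $B(\phi,\phi)\le\frac{3\pi}2\phi_1(0)^2$. For $\phi=\tau$ we have $0\le\phi_1(0)=\frac1\pi\int g\sin\frac t2\,dt\le2L/\pi$. Thus $2L\le B(\tau,\tau)\le6L^2/\pi$, that is, $L\ge\pi/3$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

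If $L<\pi/3$, the continuous function $m(\cdot,L)$ never equals $2\pi$, and it tends to $0$ as $s\to0$. So $m(s,L)<2\pi$ for all $s$. On the other hand, $m(s,L)\to\infty$ as $L\to\infty$ by \eqref{mbounds}. Since $\de_Lm>0$, for every $j\ge1$ and $s>0$ there is a unique $\ell_j(s)$ with
\[
m(s,\ell_j(s))=2\pi j.
\]
The functions $\ell_j$ are real-analytic, and $\pi/3\le\ell_1<\ell_2<\cdots$. By \eqref{mbounds}, $\ell_j(s)\to\infty$ as $s\to0$. Propositions \ref{bij} and \ref{surface} give
\begin{equation}\label{count}
N_j(a)=\#\{s>0:\ell_j(s)=L(a)\}.
\end{equation}

\begin{lem}\label{limit}
The function $\ell_1$ is strictly decreasing, and its limit as $s\to\infty$ is $L_1:=\KK(k_*)/\KK'(k_*)$.
\end{lem}

\begin{proof}
By Proposition \ref{unique}, $\ell_1$ is injective. It is continuous and tends to $\infty$ at $0$, so it decreases strictly to a limit $L\ge\pi/3$. Take $s_n\to\infty$, and let $U_n$ and $w_n$ correspond to the solutions with parameters $(s_n,\ell_1(s_n))$. On $y=0$ we have $\de_xU_n=i\lambda_ne^{-w_n}$, and $U_n=1$ at both ends. Hence
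\[
\int_{-\ell_1(s_n)}^{\ell_1(s_n)}e^{-w_n(x)}\,dx=0.
\]

Write $L=\KK(k)/\KK'(k)$ with $k\in(0,1)$, and consider, with modulus $k$,
\[
\Phi(z):=\frac{1-\cn(\KK'(k)(z-i))}{1+\cn(\KK'(k)(z-i))}.
\]
On $\de\hat R$ the function $\cn(\KK'(k)(z-i))$ is purely imaginary or infinite, so $|\Phi|=1$ there. In $\hat R$ the function $\Phi$ is holomorphic, and its only zero is a double zero at $i$. Therefore $-\log|\Phi|=2\pi G(\cdot,0)$. By Lemma \ref{blow}, $e^{-w_n}$ converges uniformly on the bottom side to $\Phi$, up to unimodular constant factors. It follows that $\int_{-L}^L\Phi(x)\,dx=0$.

Since $\cn(t-i\KK')=i\dn t/(k\sn t)$, on the bottom side we have
\[
\operatorname{Re}\Phi(x)=k^2\sn^2t-\dn^2t=1-2\dn^2t,\qquad t=\KK'(k)x.
\]
Integrating over $|t|<\KK(k)$ gives $2\KK(k)-4\EE(k)=0$, so $k=k_*$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main} (completed).}
By \eqref{La}, $L(a_1)=L_1$. So (i) follows from \eqref{count} and Lemma \ref{limit}.

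Let $j\ge2$. Then $\ell_j(s)\to\infty$ also as $s\to\infty$, for otherwise Lemma \ref{blow} would give $2\pi j=2\pi$. Hence $\ell_j$ attains a minimum $L_j$, and it takes every larger value at least twice. Its level sets are compact, and they are discrete because $\ell_j$ is analytic and non-constant. So they are finite. Defining $a_j$ by $L(a_j)=L_j$, we obtain (ii) from \eqref{count}.

For $j\ge1$, if $\ell_{j+1}$ attains its minimum at $s$, then $L_{j+1}=\ell_{j+1}(s)>\ell_j(s)\ge L_j$. Moreover $2\pi j\le4(L_j+1/L_j)$ for $j\ge2$ by \eqref{poho}, so $L_j\to\infty$. Thus $a_j$ decreases strictly to $0$. The last assertion follows from (i), (ii) and Theorem \ref{shape}.\hfill$\square$

\subsection{Proof of Theorem \ref{asym}}

\begin{lem}\label{long}
There is an absolute constant $C$ such that, for $L\ge2$,
\[
\sup_{s>0}m(s,L)\le2\kappa L+C\sqrt L,\qquad m(\kappa,L)\ge2\kappa L-C\sqrt{\log L}.
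\]
\end{lem}

\begin{proof}
Fix $x_0\in(0,L]$. Apply Lemma \ref{basic}(ii) to the function equal to $\sin\frac{\pi x}{x_0}\sinh\frac{\pi y}{x_0}$ for $x<x_0$ and to $0$ otherwise. As $\mu$ is decreasing on $(0,L)$, this gives $\mu(x_0)\le\gamma(\pi/x_0)$. Lemma \ref{basic}(iii) gives $\lambda\le\lambda_*\gamma(\pi/x_0)$. Since $1+\lambda_*^2=\kappa^2$ and $\gamma(t)\le1+t^2/3$,
\[
f(x_0)=\sqrt{\lambda^2+\mu(x_0)^2}\le\kappa\Big(1+\frac{\pi^2}{3x_0^2}\Big).
\]
Hence $\int_{1\le|x|\le L}f\le2\kappa L+C$.

Let $M_0=\int_{-1}^1f$. The Green function increases with $L$, so comparison with $L=2$ and Hopf's lemma give $\alpha_y(x,0)\ge cM_0$ for $|x|\le1$, with $c>0$ absolute. By \eqref{poho}, $c^2M_0^2\le m\le5L$. This proves the upper bound.

Now let $s=\kappa$. Then $0\le A\le\kappa$, and $\lambda\ge\lambda_*$ by Lemma \ref{basic}(iii). The function $\lambda_*\cosh t-t$ has a double zero at $\kappa$ and second derivative at least $\lambda_*$. So $f\ge A+\frac{\lambda_*}2(\kappa-A)^2$, and \eqref{test} yields
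\[
\frac{\lambda_*}2\int_{-L}^L(\kappa-A)^2\cos\frac{\pi x}{2L}\,dx\le\Big(\gamma\Big(\frac\pi{2L}\Big)-1\Big)2\kappa L\le\frac CL.
\]
The integral of $1/\cos\frac{\pi x}{2L}$ over $|x|<L-1$ is at most $CL\log L$. By the Cauchy--Schwarz inequality, $\int_{-L}^L(\kappa-A)\,dx\le C\sqrt{\log L}$. Since $m\ge\int A$, the lower bound follows.
\end{proof}

\noindent\emph{Proof of Theorem \ref{asym} (completed).}
For $j\ge2$ we have $L_j\le\ell_j(\kappa)$, and some solution with $L=L_j$ has mass $2\pi j$. Therefore
\[
m(\kappa,L_j)\le2\pi j\le\sup_{s>0}m(s,L_j).
\]
Lemma \ref{long} gives $L_j=\pi j/\kappa+O(\sqrt j)$, and we conclude with \eqref{La}.\hfill$\square$

\appendix
\section{Appendix}

We prove the regularity at the corners that was used in Lemma \ref{hopf}. For one interval and continuous exterior data, continuity at the endpoints is proved in \cite[Lemma A.1]{HM2}; here we need more information.

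\begin{lem}\label{corner}
Let $u\in\mathcal S(a)$ be non-constant, and let $U$ and $w=\alpha-i\vt$ satisfy \eqref{weier}. Then $U$ and $w$ are continuous on $\bar Q$, the traces $\alpha(\cdot,\pm1)$ belong to $H^1_0(-L,L)$, and $\alpha_y$ is bounded.
\end{lem}

\begin{proof}
From the first part of the proof of Lemma \ref{hopf} we know that $\alpha=0$ on the vertical sides. We also know that on each horizontal side $U=\pm e^{i\vt}$ and $\alpha_y=\vt_x=\pm\lambda\cosh\alpha$, with a constant sign.

Fix a corner. By the Courant--Lebesgue lemma, there are quarter circles $C_n$ shrinking to it such that the length $l_n$ of $U(C_n)$ tends to $0$. Let $z_n$ be the endpoint of $C_n$ on the horizontal side. Stokes' theorem for the form $U\wedge dU$, on the region $Q_{n,n'}$ between $C_n$ and $C_{n'}$, gives
\[
|\vt(z_n)-\vt(z_{n'})|\le l_n+l_{n'}+\int_{Q_{n,n'}}|\nabla U|^2.
\]
Thus $\vt(z_n)$ converges. As $\vt$ is monotone along the horizontal side, it has a finite limit at the corner. Since $|U(z_n)-1|\le l_n$, the boundary values of $U$ are continuous, and so $U\in C^0(\bar Q)$. Moreover $\cosh\alpha$ is integrable on the horizontal sides.

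Let $\alpha^0$ be the Green potential in $Q$ which vanishes on the vertical sides and has the same $L^1$ Neumann data as $\alpha$ on the horizontal sides. Both functions are in $L^2(Q)$; for $\alpha$ this follows from $|\nabla U|^2=\lambda^2\cosh2\alpha$. By reflection, $\alpha-\alpha^0$ extends harmonically to a punctured disk around each corner, and it is odd across the vertical side. An isolated singularity of a harmonic function in $L^2$ is at most logarithmic, so oddness makes it removable. The maximum principle then gives $\alpha=\alpha^0$.

The Green function is bounded by $\frac1\pi\log(C/|z-z'|)$, and the Neumann data are smooth away from the corners and have arbitrarily small mass near them. By Jensen's inequality, as in \cite{BM}, $e^{|\alpha|}$ is square integrable on the horizontal sides. Hence the Neumann data are in $L^2$, and the expansion in sine series shows that $\alpha(\cdot,\pm1)\in H^1_0(-L,L)$. So $\alpha$ is H\"older continuous on $\bar Q$, and the same holds for its conjugate $\vt$. The Neumann data are now bounded. The same expansion shows that $\alpha_y$ is the bounded harmonic function with these values on the horizontal sides and zero values on the vertical ones.
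\end{proof}

\begin{thebibliography}{99}

\bibitem{BES} G. Bellettini, A. Elshorbagy, R. Scala, \emph{Relaxation of the area of the vortex map: a non-parametric Plateau problem for a catenoid containing a segment}, preprint (2024).

\bibitem{BN} H. Berestycki, L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. \textbf{22} (1991), 1--37.

\bibitem{BM} H. Brezis, F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations \textbf{16} (1991), 1223--1253.

\bibitem{CCL} S.-Y. A. Chang, C.-C. Chen, C.-S. Lin, \emph{Extremal functions for a mean field equation in two dimension}, in: Lectures on Partial Differential Equations, International Press, 2003, 61--93.

\bibitem{DLR} F. Da Lio, T. Rivi\`ere, \emph{Three-term commutator estimates and the regularity of $1/2$-harmonic maps into spheres}, Anal. PDE \textbf{4} (2011), 149--190.

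\bibitem{DGP} L. Damascelli, M. Grossi, F. Pacella, \emph{Qualitative properties of positive solutions of semilinear elliptic equations in symmetric domains via the maximum principle}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{16} (1999), 631--652.

\bibitem{DHMS} A. DelaTorre, A. Hyder, L. Martinazzi, Y. Sire, \emph{The non-local mean-field equation on an interval}, arXiv:1812.02165.

\bibitem{HR} L. Hauswirth, R. Rodiac, \emph{Harmonic maps with prescribed degrees on the boundary of an annulus and bifurcation of catenoids}, arXiv:1503.03648.

\bibitem{HK} M. Holzmann, H. Kielh\"ofer, \emph{Uniqueness of global positive solution branches of nonlinear elliptic problems}, Math. Ann. \textbf{300} (1994), 221--241.

\bibitem{HM1} A. Hyder, L. Martinazzi, \emph{One-dimensional half-harmonic maps into the circle and their degree}, arXiv:2405.18037.

\bibitem{HM2} A. Hyder, L. Martinazzi, \emph{Non-constancy and multiplicity of half-harmonic maps from intervals into the circle}, arXiv:2607.20016.

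\bibitem{MS} V. Millot, Y. Sire, \emph{On a fractional Ginzburg--Landau equation and $1/2$-harmonic maps into spheres}, Arch. Ration. Mech. Anal. \textbf{215} (2015), 125--210.

\bibitem{Schn} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Sch} R. Schoen, \emph{Uniqueness, symmetry, and embeddedness of minimal surfaces}, J. Differential Geom. \textbf{18} (1983), 791--809.

\bibitem{WW} E. T. Whittaker, G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
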